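\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Amphicheiral links]{Linking numbers and Alexander polynomials of amphicheiral links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a link in the 3-sphere such that some orientation-reversing diffeomorphism maps every component to itself. Kadokami conjectured that if $L$ has an even number of components and all linking numbers vanish, then its multivariable Alexander polynomial is zero. We show that this is true for two, four and six components, and false for every even number from eight on. We also determine all possible matrices of linking numbers of such links $L$: they are generated by network matrices and odd integers. Both results come from replacing $L$, through a degree one map, by a splice of links with orthogonal symmetries.
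\end{abstract}

\maketitle

\section{Introduction}

All manifolds are smooth and all links are oriented. We write $E(L)$ for the exterior of a link $L$, $\Delta_L$ for its multivariable Alexander polynomial, and $\nabla_L(z)$ for its Conway polynomial.

An \emph{amphicheiral link} will mean a link $L$ in an oriented integer homology 3-sphere $M$, together with an orientation-reversing diffeomorphism $h$ of $M$ which maps \emph{each component} of $L$ to itself. Such links are also called component-preservingly amphicheiral. A component is \emph{positive} if $h$ preserves its orientation, and \emph{negative} otherwise. If there are $p$ positive components $P_i$ and $q$ negative components $N_j$, then $L$ has \emph{type} $(p,q)$. Since $h$ changes the signs of linking numbers, two components of the same sign have linking number zero. The remaining linking numbers form the $p\times q$ \emph{linking matrix} $(\lk(P_i,N_j))$. A link is \emph{algebraically split} if all its linking numbers vanish.

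\begin{question}\label{qes:main}
Which linking matrices occur for amphicheiral links in $S^3$? When can such a link be algebraically split and have nonzero Alexander polynomial?
\end{question}

The Borromean rings are amphicheiral and algebraically split, and their Alexander polynomial is nonzero. Connected sums of them give examples with any odd number of components greater than one. For even numbers there is the following conjecture.

\begin{conjecture}[Kadokami \cite{Ka}]\label{conj}
If an algebraically split amphicheiral link $L$ in $S^3$ has an even number of components, then $\Delta_L=0$.
\end{conjecture}

Kadokami and Kawauchi \cite{KK} proved it when $p=0$ or $q=0$. To our knowledge the case of mixed signs has been open even for two components. Our first result decides the conjecture for every type.

\begin{theorem}\label{thm:Alexander}
Let $p+q$ be even and positive. There is an algebraically split amphicheiral link $L$ in $S^3$ of type $(p,q)$ with $\Delta_L\neq0$ if and only if $p\geq2$ and $q\geq6$. In particular, Conjecture \ref{conj} holds for links with $2$, $4$ or $6$ components, and fails for every even number of components from $8$ on.
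\end{theorem}

The counterexamples are explicit (see Example \ref{exa:eight}), and even their Conway polynomials are nonzero.

To answer the first part of Question \ref{qes:main} we need two notions from combinatorics. Take a tree with oriented edges $e_1,\dots,e_p$, and $q$ pairs of vertices $(u_j,v_j)$, possibly with $u_j=v_j$. The associated \emph{network matrix} has $(i,j)$-entry $1$, $-1$ or $0$ according as the path from $u_j$ to $v_j$ runs along $e_i$ forwards, backwards or not at all. If a matrix $A$ has last column $a$ and a matrix $B$ has first row $b$, then their \emph{2-sum} is
\[
A\circ B=\begin{pmatrix}A_0&ab\\0&B_0\end{pmatrix},
\qquad\text{where } A=\begin{pmatrix}A_0&a\end{pmatrix},\quad B=\begin{pmatrix}b\\B_0\end{pmatrix}.
\]
Matrices without rows or without columns are allowed.

\begin{theorem}\label{thm:linking}
An integer matrix is the linking matrix of an amphicheiral link in $S^3$ if and only if it can be obtained from network matrices and $1\times1$ matrices with odd entry by direct sums, 2-sums, and permutations of rows and of columns. The components of the link can always be taken to be unknots.
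\end{theorem}

\begin{corollary}\label{cor:network}
The linking matrix of an amphicheiral link in $S^3$ has the form $D_1CD_2$, where $C$ is a network matrix and $D_1,D_2$ are diagonal matrices whose diagonal entries are quotients of positive odd integers. A matrix with entries in $\{0,1,-1\}$ occurs if and only if it is a network matrix.
\end{corollary}

The $1\times1$ case is Hartley's result that the linking number of a two-component amphicheiral link is zero or odd (see \cite{Ha1} and \cite{Ka}). With more components there are obstructions which are invisible on two-component sublinks (see Example \ref{exa:matrices}).

The difficulty in both theorems is that $h$ need not be isotopic to a periodic map. We deal with it by the method that Ni, Wang and Wang \cite{NWW} used for surfaces: decompose the complement canonically, and pinch the parts which carry no information to solid tori, so that the symmetry becomes periodic on what remains. Section \ref{sec:splice} contains the preparations, and Section \ref{sec:rigid} carries out this replacement. In Section \ref{sec:classification} we prove the results above and give examples. The following earlier work is closely related.

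1. Hartley \cite{Ha1} used the torus decomposition to pass from the periodic symmetries studied in \cite{HK} to arbitrary amphicheiral knots. Theorem \ref{thm:rigid} is a link version of this reduction, and the parity statement in Proposition \ref{pro:rigid} is in essence his.

2. We use splicing as developed in \cite{EN} and \cite{Bu}. Livingston \cite{Li} applied Budney's re-embedding of a piece to permutation symmetries of links. Di Prisa, Lee and \c{S}avk \cite{DLS} used the torus decomposition to show that links of type $(0,q)$ are rationally slice.

3. The behaviour of the Alexander polynomial under twisting two strands, used in Example \ref{exa:eight}, goes back to Fox \cite{Fo} (see also \cite{Pr}). Network matrices are due to Tutte, and we refer to \cite[Chapter 19]{Sc} for them.

\section{The operation ``splice'' and the property ``acyclic''}\label{sec:splice}

This section describes how linking numbers and the condition $\Delta_L\neq0$ behave when a link is cut along a torus. Links here lie in arbitrary integer homology 3-spheres.

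\begin{definition}\label{def:splice}
Let $L'\subset M'$ and $L''\subset M''$ be amphicheiral links, and let $K'\subset L'$ and $K''\subset L''$ be components of opposite signs, with meridians $\mu',\mu''$ and preferred longitudes $\lambda',\lambda''$. Glue $E(K')$ to $E(K'')$ so that $\mu'=\lambda''$ and $\lambda'=\mu''$. The result is an integer homology 3-sphere, and the link $(L'-K')\cup(L''-K'')$ in it is the \emph{splice} of $L'$ and $L''$ along $K'$ and $K''$.
\end{definition}

For a positive component the symmetry preserves the longitude and reverses the meridian, and for a negative component it does the opposite. So the two symmetries agree on the gluing torus up to isotopy. Hence the splice is amphicheiral, and its components keep their signs.

Linking numbers within $L'-K'$ and within $L''-K''$ do not change. For components $J'\subset L'-K'$ and $J''\subset L''-K''$ we have (see \cite{EN})
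\begin{equation}\label{eq:lk}
\lk(J',J'')=\lk(J',K')\,\lk(K'',J'').
\end{equation}
Thus if $K'$ is negative, the linking matrix of the splice is the 2-sum of those of $L'$ and $L''$, along the column of $K'$ and the row of $K''$.

\begin{definition}
Let $L$ have components $K_1,\dots,K_n$ with $n\geq1$, and let $\F=\mathbb{Q}(t_1,\dots,t_n)$. Give $E(L)$ the rank one local system over $\F$ on which a meridian of $K_i$ acts by $t_i$. We call $L$ \emph{acyclic} if $H_*(E(L);\F)=0$.
\end{definition}

The groups $H_0$ and $H_3$ always vanish, and $\chi(E(L))=0$. So $L$ is acyclic if and only if $H_1(E(L);\F)=0$, that is, if and only if $\Delta_L\neq0$. A split link is not acyclic.

\begin{lemma}\label{lem:pinch}
Let $Q$ be an integer homology solid torus in the interior of $E(L)$. Replace $Q$ by a solid torus whose meridian is the slope that is null-homologous in $Q$, and let $L^*$ be the resulting link. Then $L^*$ has the same linking numbers as $L$. If $L$ is acyclic, so is $L^*$.
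\end{lemma}

\begin{proof}
As in \cite[Section 2]{NWW}, there is a degree one map from $Q$ to the solid torus which is the identity on the boundary. It is an isomorphism on integer homology. Extending it by the identity gives a degree one map $E(L)\to E(L^*)$ which is an isomorphism on integer homology and the identity on the boundary. Hence the new ambient manifold is a homology sphere and the linking numbers agree. A degree one map is onto on fundamental groups, so it is onto on $H_1(\,\cdot\,;\F)$.
\end{proof}

\begin{proposition}\label{pro:reduce}
Let $L$ be the splice of $L'$ and $L''$ along $K'$ and $K''$. Suppose that $L$ is algebraically split and acyclic, of type $(p,q)$ with $p+q$ even. Then one of the links $L'$, $L''$, $L'-K'$, $L''-K''$ is algebraically split and acyclic, of a type $(p_0,q_0)$ with $p_0+q_0$ even and positive, $p_0\leq p$ and $q_0\leq q$.
\end{proposition}

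\begin{proof}
Put $S'=L'-K'$ and $S''=L''-K''$. Both are algebraically split. If $S''$ is empty, then Lemma \ref{lem:pinch} with $Q=E(K'')$ shows that $S'\subset M'$ is the required link. The case of empty $S'$ is symmetric, so assume that both are nonempty.

Let $T$ be the gluing torus. The curves $\lambda'=\mu''$ and $\lambda''=\mu'$ on $T$ act on $\F$ by
\[
x=\prod_{K_i\subset S'}t_i^{\lk(K_i,K')}\qquad\text{and}\qquad y=\prod_{K_j\subset S''}t_j^{\lk(K_j,K'')}
\]
respectively. By \eqref{eq:lk}, $x=1$ or $y=1$, and we may assume that $y=1$. This means that $L''$ is algebraically split.

Consider the Mayer--Vietoris sequence of $E(L)=E(L')\cup_TE(L'')$. Both halves have $H_0=0$, because $S'$ and $S''$ are nonempty. As $L$ is acyclic, $H_0(T;\F)=0$. Hence $x\neq1$. Then $H_*(T;\F)=0$, and so the homology of both halves vanishes.

The elements $x$ and $t_j$, $K_j\subset S''$, are algebraically independent. So the local system on $E(L'')$ comes from the standard one by a field extension, and $L''$ is acyclic. On the other side, $y=1$ implies that the local system extends over the solid torus neighborhood of $K'$. Its core acts by $x\neq1$, so this solid torus has no homology. Hence $S'\subset M'$ is acyclic.

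The numbers of components of $S'$ and $L''$ add up to $p+q+1$, so one of them is even. The link $S'$ has at most $p$ positive and at most $q$ negative components. The same is true of $L''$. Indeed, since $x\neq1$, some component of $S'$ links $K'$, and this component has the same sign as $K''$.
\end{proof}

The next two examples are the building blocks for Theorem \ref{thm:linking}.

\begin{example}\label{exa:network}
Let $h$ be the reflection of $S^3$ in a great sphere $S$. Disjoint circles $P_1,\dots,P_p$ in $S$ have a dual tree, with one vertex for each complementary region. Orient its edges, and orient $P_i$ as the boundary of the disk in $S$ into which the edge $e_i$ points. Take disjoint properly embedded arcs in one of the balls bounded by $S$, with ends off the $P_i$, and let $N_j$ be the union of the $j$-th arc and its mirror image. Then the $P_i$ are positive and the $N_j$ are negative.

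The circle $N_j$ crosses $S$ negatively in some region $u_j$ and positively in some region $v_j$. Counting its intersections with the disk bounded by $P_i$, we see that $(\lk(P_i,N_j))$ is the network matrix of these data. Every tree is dual to a family of circles, and the arcs can be chosen unknotted. So every network matrix is realized by a link with unknotted components.
\end{example}

\begin{example}\label{exa:odd}
Let $k\geq1$ be odd, let $P\subset D^2\times S^1$ be the closure of the $k$-strand braid $\beta=\sigma_1\sigma_2^{-1}\cdots\sigma_{k-2}\sigma_{k-1}^{-1}$, and let $N$ be its axis. Both are unknots, and $\lk(P,N)=\pm k$, with either sign available.

Let $r$ be the reflection of $D^2$ which reverses the order of the strands. The map $r\times\mathrm{id}$ extends to a reflection of $S^3$ which reverses $N$, and it replaces $\sigma_i$ by $\sigma_{k-i}^{-1}$. As $k$ is odd, $\beta$ goes to the product of the same letters in the opposite order. Non-consecutive letters commute, so all orderings of these letters give conjugate braids. Hence $P\cup N$ is amphicheiral of type $(1,1)$.
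\end{example}

\section{Replacement by rigid symmetries}\label{sec:rigid}

Call an amphicheiral link \emph{rigid} if it lies in $S^3$ and, up to diffeomorphism, its symmetry is an element of finite order in $O(4)$. Call it \emph{built from $m$ rigid links} if it is obtained from $m$ rigid links by $m-1$ splicings. A sublink of a rigid link is rigid. So a sublink of a link built from $m$ rigid links is again built from $m$ rigid links.

\begin{theorem}\label{thm:rigid}
Let $L$ be a non-split amphicheiral link in $S^3$ with at least two components. Then there is a link $L^*$ built from rigid links which has the same type and the same linking matrix as $L$. If $L$ is acyclic, so is $L^*$.
\end{theorem}

The proof uses the four known results below. Theorem \ref{thm:JSJ} combines the JSJ-decomposition with Thurston's hyperbolization theorem. Lemmas \ref{lem:fill} and \ref{lem:Seifert} are in \cite[Sections 2 and 3]{Bu}, and the list in the latter is due to Burde and Murasugi \cite{BM}. The first part of Theorem \ref{thm:periodic} follows from Mostow--Prasad rigidity and \cite{Wa}, and the second part is in \cite{DL}.

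\begin{theorem}\label{thm:JSJ}
Let $L$ be a non-split link in $S^3$ with at least two components. Then $E(L)$ contains a minimal collection of disjoint incompressible tori, unique up to isotopy, such that each complementary piece is Seifert fibered or has a hyperbolic interior of finite volume.
\end{theorem}

\begin{lemma}\label{lem:fill}
Let $Z\subset S^3$ be a compact connected 3-manifold bounded by tori. Fill each boundary torus along the slope which is null-homologous in the adjacent component of $\overline{S^3-Z}$. Then the result is $S^3$.
\end{lemma}

\begin{lemma}\label{lem:Seifert}
A link in $S^3$ with Seifert fibered exterior is either a key-chain link, that is, an unknot together with some of its meridians, or a union of fibers of a Seifert fibration of $S^3$. Except for the unknot and the Hopf link, the fibration of the exterior is unique up to isotopy.
\end{lemma}

\begin{theorem}\label{thm:periodic}
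If a compact orientable 3-manifold $Z$ with nonempty toral boundary has a hyperbolic interior of finite volume, then each diffeomorphism of $Z$ is isotopic to one of finite order which is an isometry of a flat metric on $\partial Z$. Each diffeomorphism of $S^3$ of finite order is conjugate to an element of $O(4)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We may assume that $h$ preserves $E(L)$ and the tori of Theorem \ref{thm:JSJ}. Every torus separates $S^3$, so the dual graph of the decomposition is a tree. Since $h$ preserves each component of $\partial E(L)$, it fixes every vertex and edge of the subtree spanned by the pieces meeting $\partial E(L)$. Let $Z_1,\dots,Z_m$ be the pieces in this subtree. The rest of $E(L)$ is a disjoint union of homology solid tori $Q_1,\dots,Q_r$, which $h$ may permute. Pinch all of them as in Lemma \ref{lem:pinch}, and let $L^*$ be the resulting link. It has the same linking numbers as $L$, and it is acyclic if $L$ is.

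Fix $Z=Z_k$ and fill it as in Lemma \ref{lem:fill}. The cores of the filling solid tori form a link $L_Z\cup U_Z$ in $S^3$ with exterior $Z$, where $U_Z$ consists of the cores coming from the tori $\partial Q_i$. The map $h|_Z$ preserves the filling slopes. So it extends to an orientation-reversing diffeomorphism $h_Z$ of $S^3$, which preserves each component of $L_Z$. Components coming from $L$ keep their signs.

Let $T$ be a torus between two of the pieces, $Z$ and $Z'$. Each side of $T$ in $S^3$ is a homology solid torus and determines a null-homologous slope on $T$. Replacing homology solid tori by solid tori does not change these slopes. Hence the meridian of the component of $L_Z$ at $T$ is the preferred longitude of the component of $L_{Z'}$ at $T$, and vice versa. As $h$ preserves $T$, the two components have opposite signs. Therefore, with suitable orientations, $L^*$ is obtained by splicing $L_{Z_1},\dots,L_{Z_m}$. It remains to give each $L_Z$ a rigid symmetry with the same signs as $h_Z$.

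Suppose that $Z$ is hyperbolic. By Theorem \ref{thm:periodic}, we can isotope $h|_Z$ to a map of finite order which is isometric on $\partial Z$. It permutes the closed geodesics of the filling slopes, so it extends radially over the filling solid tori with finite order. The extension is conjugate into $O(4)$, as required.

Suppose that $Z$ is Seifert fibered. We claim that $L_Z\cup U_Z$ is a key-chain link. It is not the unknot, since $\partial Z$ is incompressible, and the Hopf link is a key-chain link. So if the claim fails, then by Lemma \ref{lem:Seifert} the link is a union of fibers in $S^3$, and we may assume that $h_Z$ preserves the fibration of $Z$. Any two coherently oriented regular fibers have the same nonzero linking number, and $h_Z$ maps such a pair to such a pair. This is impossible, because $h_Z$ reverses the orientation of $S^3$.

So $L_Z$ is a trivial link, or an unknot together with meridians whose sign is opposite to that of the unknot. In each case we can place $L_Z$ as in Example \ref{exa:network}, with the positive components in the mirror and the negative components perpendicular to it. Hence $L_Z$ is rigid with the given signs.
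\end{proof}

Rigid links are easy to describe.

\begin{proposition}\label{pro:rigid}
A rigid link of type $(p,q)$ satisfies one of the following:

(a) it has the form described in Example \ref{exa:network};

(b) $q=0$;

(c) $q=1$ and all entries of its linking matrix are odd.
\end{proposition}

\begin{proof}
Replacing $h$ by an odd power, we may assume that its order is a power of $2$. In suitable coordinates on $\mathbb{C}\times\mathbb{R}^2$ we have $h(w,x,y)=(\zeta w,x,-y)$, where $\zeta$ is a root of unity.

If $\zeta=1$, then $h$ is the reflection in a sphere $S$. An invariant circle must meet $S$, so $h$ acts on it as the identity or as a reflection. Thus it lies in $S$ or crosses $S$ in two points. This is (a).

If $\zeta\neq1$, then $h$ has exactly two fixed points in $S^3$. A negative component contains both of them, so $q\leq1$. Suppose that $N$ is a negative component, and let $s$ be the involution in $\langle h\rangle$. If $s=h$, its fixed points lie on $N$. Otherwise $h^2$ is a nontrivial rotation which is the identity on $N$. Then $N$ is the circle $w=0$, and $s$ is the rotation by $\pi$ about $N$. In both cases $s$ acts freely on $S^3-N$, and it preserves a small meridian $\mu$ of $N$ around a fixed point of $h$. A free involution of a circle preserves its orientation, so $s$ acts trivially on $H_1(S^3-N)$.

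Let $P$ be a positive component. As 1-chains, write $P=\alpha+s\alpha$ and $\mu=\beta+s\beta$, where $\alpha$ and $\beta$ are arcs. Let $\gamma$ be a path in $S^3-N$ from the initial point of $\alpha$ to that of $\beta$. Then $c=\alpha+s\gamma-\beta-\gamma$ is a cycle, and $c+sc=P-\mu$. Hence $\lk(P,N)=1+2\lk(c,N)$ is odd.
\end{proof}

\section{Classification of linking matrices and of types}\label{sec:classification}

We begin with the linking numbers, and then turn to Conjecture \ref{conj}.

\begin{proof}[Proof of Theorem \ref{thm:linking}]
Let $\mathcal{C}$ be the class of matrices described in the theorem. We first show that the linking matrix of an amphicheiral link $L$ in $S^3$ lies in $\mathcal C$. Every sublink of $L$ is amphicheiral by means of the same $h$, and a split union gives a direct sum. So we may assume that $L$ is non-split. A matrix without rows or without columns is a network matrix, so we may also assume that $L$ has at least two components.

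By Theorem \ref{thm:rigid} and \eqref{eq:lk}, it suffices to consider rigid links. Cases (a) and (b) of Proposition \ref{pro:rigid} give network matrices. In case (c) we have a single column with odd entries. A column of ones is the network matrix of a path, and the 2-sum $(k)\circ B$ multiplies the first row of $B$ by $k$. So this column lies in $\mathcal C$.

Conversely, Examples \ref{exa:network} and \ref{exa:odd} realize the generators of $\mathcal C$ by links in $S^3$ with unknotted components. Split unions realize direct sums, and splices realize 2-sums. If $K'$ and $K''$ in Definition \ref{def:splice} are unknots in $S^3$, then $E(K'')$ is a solid torus with meridian $\lambda''=\mu'$. So the splice lies in $S^3$, and the components of $L'-K'$ keep their knot types. The same holds for $L''-K''$. Hence all components stay unknotted.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:network}]
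Network matrices are closed under direct sums, by joining two trees at a vertex. They are also closed under 2-sums. To see this, let the last column of $C$ come from the pair $(u,v)$ in a tree $\mathcal T$, and let the first row of $C'$ come from the edge $e$ in a tree $\mathcal T'$. Remove the interior of $e$, and attach the two remaining subtrees to $\mathcal T$ by identifying the tail of $e$ with $u$ and its head with $v$. The new tree gives $C\circ C'$.

The generators of $\mathcal C$ have the stated form, and this form is preserved by direct sums and permutations. Let $A=D_1CD_2$ and $B=D_1'C'D_2'$. Multiplying $D_1$ by a scalar and $D_2$ by its inverse, we can make the last diagonal entry of $D_2$ inverse to the first diagonal entry of $D_1'$. Then $A\circ B$ is obtained from $C\circ C'$ by scaling rows and columns by the remaining diagonal entries. This proves the first statement. The second follows, since $C$ is the matrix of signs of $D_1CD_2$.
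\end{proof}

The numbers $2$ and $6$ in Theorem \ref{thm:Alexander} come from the following inequality for reflections.

\begin{lemma}\label{lem:reflection}
Let $L$ be an algebraically split acyclic link as in Example \ref{exa:network}, with $p,q\geq1$. Number the regions of $S-\bigcup P_i$ from $0$ to $p$, and let $b_k+1$ be the number of negative components meeting the $k$-th region. Then
\[
b_k\geq0,\qquad q=p+1+\sum_{l=0}^pb_l,\qquad 2b_k\leq\sum_{l=0}^pb_l\qquad(0\leq k\leq p).
\]
\end{lemma}

\begin{proof}
Since the linking numbers vanish, each $N_j$ meets $S$ twice in the same region. This gives the formula for $q$.

Choose $E(L)$ invariant under $h$. The sphere $S$ cuts it into $W$ and $h(W)$, which meet in planar surfaces $R_0,\dots,R_p$, one in each region. Up to homotopy $W$ is a ball minus $q$ arcs, so $\chi(W)=1-q$. The boundary of $R_k$ consists of $2b_k+2$ meridians of negative components and, say, $d_k$ circles parallel to positive components. Here $\sum d_k=2p$.

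All homology below has coefficients in $\F$. A loop $\gamma$ in $W$ does not link any $P_i$, and $\lk(h\gamma,N_j)=\lk(\gamma,N_j)$. So $h$ is covered by an isomorphism between the local systems on $W$ and on $h(W)$. Over the connected surface $R_k$, which $h$ fixes pointwise, this isomorphism is multiplication by some $s_k\in\F^*$. Let $\iota_k\colon H_*(R_k)\to H_*(W)$ be induced by the inclusion. As $L$ is acyclic, the Mayer--Vietoris sequence shows that
\[
\Phi\colon\bigoplus_{k=0}^pH_*(R_k)\longrightarrow H_*(W)\oplus H_*(W),\qquad
\Phi(\xi)=(\iota_k\xi,\,s_k\iota_k\xi)\quad\text{for }\xi\in H_*(R_k),
\]
is an isomorphism.

We have $H_0(W)=0$, since $q\geq1$. Hence $H_0(R_k)=0$, and the local system on $R_k$ is nontrivial. The $d_k$ circles parallel to positive components act trivially on $\F$, because $L$ is algebraically split. So $R_k$ must have other boundary circles, that is, $b_k\geq0$. Also $H_2(R_k)=0$ gives $H_2(W)=0$, and therefore $\dim H_1(W)=q-1$.

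Cap off the $d_k$ circles by disks. We get a sphere $\widehat R_k$ with $2b_k+2$ holes, over which the local system extends, and an exact sequence
\[
0=H_2(\widehat R_k)\longrightarrow\F^{d_k}\longrightarrow H_1(R_k)\longrightarrow H_1(\widehat R_k)\longrightarrow0 .
\]
Thus these circles span a subspace $V_k\subset H_1(R_k)$ of dimension $d_k$, and the quotient has dimension $-\chi(\widehat R_k)=2b_k$.

Let $V\subset H_1(W)$ be the sum of the subspaces $\iota_k(V_k)$. The two circles parallel to a given $P_i$ are homotopic in $W$, so $\dim V\leq p$. But $\Phi$ embeds the $2p$-dimensional space $\bigoplus V_k$ in $V\oplus V$. Hence $\dim V=p$ and $\Phi(\bigoplus V_k)=V\oplus V$. It follows that $\Phi$ induces an isomorphism
\[
\bigoplus_{k=0}^pH_1(R_k)/V_k\longrightarrow (H_1(W)/V)\oplus(H_1(W)/V).
\]
On the $k$-th summand its two coordinates are proportional. So $\iota_k$ embeds $H_1(R_k)/V_k$ in $H_1(W)/V$, and $2b_k\leq q-1-p=\sum b_l$.
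\end{proof}

The smallest solution of these conditions with $p+q$ even is $p=2$ and $b_0=b_1=b_2=1$. We now realize it. The plan is to start with a link whose polynomial is easy to compute, and then to remove its linking numbers by moves which do not change $|\nabla(\sqrt{-1})|$.

\begin{example}\label{exa:eight}
Let $h$ be the reflection of $\mathbb{R}^3\cup\{\infty\}$ in the plane $x_3=0$. In this plane let $P_1$ and $P_2$ be the unit circles centered at $(-2,0,0)$ and $(2,0,0)$. They cut the mirror into three regions. In each of the vertical planes $x_2=0$ and $x_2=1/10$ take the three circles whose diameters lie in the mirror, over the $x_1$-intervals
\[
[-4,-2],\qquad[-3/2,3/2],\qquad[2,4].
\]
Orient these six circles so that their upper halves run in the direction of decreasing $x_1$. Orient $P_1$ and $P_2$ so that they have linking number $+1$ with the two middle circles. We get an amphicheiral link $L_0$ of type $(2,6)$. Each region of the mirror contains exactly two initial points and two terminal points of the six upper arcs.

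The circles $P_1,P_2$ and the two middle circles form the Hopf link with each component replaced by two untwisted parallel copies. Its exterior is the union of two copies of $(\text{pair of pants})\times S^1$, and its Alexander polynomial is $(t_1t_2-1)(t_3t_4-1)$ (see \cite{EN}). For any link with at least two components,
\begin{equation}\label{eq:Conway}
\nabla(t^{1/2}-t^{-1/2})\doteq(t-1)\,\Delta(t,\dots,t),
\end{equation}
where $\doteq$ denotes equality up to sign and powers of $t^{1/2}$. So this sublink has Conway polynomial $\pm z^3(z^2+4)$. Each of the other four circles is a meridian of $P_1$ or $P_2$, and contributes a Hopf link summand. Hence
\[
\nabla_{L_0}(z)=\pm z^7(z^2+4),\qquad|\nabla_{L_0}(\sqrt{-1})|=3 .
\]

Consider two parallel, coherently oriented strands of a link, and let $\nabla_k$ be the Conway polynomial obtained after inserting $k$ half twists in them. The skein relation $\nabla_{k+1}=z\nabla_k+\nabla_{k-1}$ gives
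\[
\nabla_{k+3}=(z^2+1)\nabla_{k+1}+z\nabla_k .
\]
So inserting three half twists, of either sign, does not change $|\nabla(\sqrt{-1})|$.

Now join two terminal points by an embedded arc $\delta$ in the mirror which avoids the other ten endpoints. It may cross $P_1$ and $P_2$. In a thin box lying just above a disk neighborhood of $\delta$, the link consists of two parallel strands, both pointing downwards. Insert three half twists in this box, and insert their mirror image in the mirror image of the box. The new link is again of the form in Example \ref{exa:network}, of type $(2,6)$, and $|\nabla(\sqrt{-1})|$ is unchanged. Two of the upper arcs have exchanged their terminal points.

By repeating this we can permute the terminal points arbitrarily. In particular, we can make every upper arc end in the region where it starts. The resulting amphicheiral link $L_1$ has eight components and is algebraically split, and $|\nabla_{L_1}(\sqrt{-1})|=3$. By \eqref{eq:Conway}, $\Delta_{L_1}\neq0$.
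\end{example}

\begin{proof}[Proof of Theorem \ref{thm:Alexander}]
Suppose that $L\subset S^3$ is algebraically split and acyclic, of type $(p,q)$ with $p+q$ even. Then $L$ is non-split. By Theorem \ref{thm:rigid}, we may replace $L$ by a link built from $m$ rigid links. We prove that $p\geq2$ and $q\geq6$ by induction on $m$.

If $m\geq2$, then $L$ is a splice of links $L'$ and $L''$ built from fewer rigid links. Their sublinks are also built from fewer rigid links. So the conclusion follows from Proposition \ref{pro:reduce} and the induction hypothesis.

Let $m=1$. The case $p=0$ or $q=0$ is excluded by \cite{KK}. For completeness, here is a reason. The Conway potential function of a link with $n$ components is multiplied by $(-1)^{n-1}$ under mirror image, and it is unchanged when all components are reversed \cite{Ha2}. So it vanishes if $n$ is even and all components have the same sign, and then $\Delta_L=0$.

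Thus $p,q\geq1$. As $L$ is algebraically split, we are in case (a) of Proposition \ref{pro:rigid}, and Lemma \ref{lem:reflection} applies. Since $p+q=2p+1+\sum b_l$ is even, $\sum b_l$ is odd. So each $b_k$ is strictly less than half of $\sum b_l$, and at least three of the $b_k$ are positive. Hence $p+1\geq3$ and $q=p+1+\sum b_l\geq6$.

For the converse, Example \ref{exa:eight} gives type $(2,6)$. Represent the Borromean rings by three ellipses in the coordinate planes of $\mathbb{R}^3$. They have type $(3,0)$ under $-\mathrm{id}$, and type $(1,2)$ under the reflection in a coordinate plane. A connected sum of two amphicheiral links along components of the same sign is amphicheiral. So by connected sum with the Borromean rings we can add $(2,0)$, $(0,2)$ or $(1,1)$ to the type. The link stays algebraically split, and its Conway polynomial is multiplied by $\pm z^4$. Starting from $(2,6)$, we reach every $(p,q)$ with $p\geq2$, $q\geq6$ and $p+q$ even. By \eqref{eq:Conway}, all these links have nonzero Alexander polynomial.
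\end{proof}

We close with two illustrations of Corollary \ref{cor:network} and a question.

\begin{example}\label{exa:matrices}
Every minor of a network matrix is $0$ or $\pm1$ (see \cite{Sc}). So in the linking matrix of an amphicheiral link, a $2\times2$ submatrix without zero entries is singular. In particular, neither
\[
\begin{pmatrix}1&1\\1&-1\end{pmatrix}\qquad\text{nor}\qquad\begin{pmatrix}1&1\\1&3\end{pmatrix}
\]
occurs, although each of their entries occurs for a link with two components.
\end{example}

\begin{example}
As in Theorem \ref{thm:Alexander}, the two signs play different roles. Take the tree with four edges meeting at one vertex, together with the six pairs of its leaves. The resulting $4\times6$ network matrix comes from the complete graph $K_5$. Since $K_5$ is not planar, the transpose is not a network matrix, by Whitney's planarity criterion. So this matrix occurs for a link of type $(4,6)$, while its transpose occurs for no link of type $(6,4)$.
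\end{example}

\begin{question}
Which linking numbers occur if the orientation-reversing diffeomorphism is allowed to permute the components in a prescribed way?
\end{question}

\begin{thebibliography}{NWW}

\bibitem[Bu]{Bu}
R. Budney, {\it JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. (2) 52 (2006), 319--359.

\bibitem[BM]{BM}
G. Burde, K. Murasugi, {\it Links and Seifert fiber spaces}, Duke Math. J. 37 (1970), 89--93.

\bibitem[DL]{DL}
J. Dinkelbach, B. Leeb, {\it Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. 13 (2009), 1129--1173.

\bibitem[DLS]{DLS}
A. Di Prisa, J. Lee, O. \c{S}avk, {\it Every negative amphichiral knot is rationally slice}, preprint, 2025.

\bibitem[EN]{EN}
D. Eisenbud, W. Neumann, {\it Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton University Press, 1985.

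\bibitem[Fo]{Fo}
R. H. Fox, {\it Congruence classes of knots}, Osaka Math. J. 10 (1958), 37--41.

\bibitem[Ha1]{Ha1}
R. Hartley, {\it Invertible amphicheiral knots}, Math. Ann. 252 (1980), 103--109.

\bibitem[Ha2]{Ha2}
R. Hartley, {\it The Conway potential function for links}, Comment. Math. Helv. 58 (1983), 365--378.

\bibitem[HK]{HK}
R. Hartley, A. Kawauchi, {\it Polynomials of amphicheiral knots}, Math. Ann. 243 (1979), 63--70.

\bibitem[Ka]{Ka}
T. Kadokami, {\it Amphicheiral links with special properties, I}, J. Knot Theory Ramifications 21 (2012).

\bibitem[KK]{KK}
T. Kadokami, A. Kawauchi, {\it Amphicheirality of links and Alexander invariants}, Sci. China Math. 54 (2011), 2213--2227.

\bibitem[Li]{Li}
C. Livingston, {\it Intrinsic symmetry groups of links}, Algebr. Geom. Topol. 23 (2023), no. 5; arXiv:2110.03502.

\bibitem[NWW]{NWW}
Y. Ni, C. Wang, S. C. Wang, {\it Extending periodic automorphisms of surfaces to 3-manifolds}, arXiv:2003.11773.

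\bibitem[Pr]{Pr}
J. H. Przytycki, {\it $t_k$ moves on links}, Braids, Contemp. Math. 78, Amer. Math. Soc., 1988, 615--656.

\bibitem[Sc]{Sc}
A. Schrijver, {\it Theory of linear and integer programming}, Wiley, 1986.

\bibitem[Wa]{Wa}
F. Waldhausen, {\it On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) 87 (1968), 56--88.

\end{thebibliography}

\end{document}
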